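# Conserved quantities of a braid and deformations of reducible representations of knot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the theorem of Heusener and Medjerab on deformations of reducible representations of knot groups into $\mathrm{SL}(n,\mathbb C)$. Representations are the fixed points of a braid acting on tuples of matrices. The braid preserves the product of the matrices and the sums of the traces of their powers. This makes $n^2+n-2$ of the fixed point equations redundant, and the Alexander matrix shows that the remaining equations have independent differentials. The implicit function theorem then gives both smoothness and irreducible deformations. The case $n=2$ is proved, not assumed.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $\Gamma$, abelianization $\varphi\colon\Gamma\to\mathbb Z$ and Alexander polynomial $\Delta$. Fix $n\ge 2$ and put
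$$G=\mathrm{SL}(n,\mathbb C),\qquad R=\operatorname{Hom}(\Gamma,G),\qquad N=(n+2)(n-1)=n^2+n-2 .$$
Burde [Bu] and de Rham [dR] showed that a non-abelian representation of the form
$$\rho_\lambda^z(g)=\begin{pmatrix}1&z(g)\\0&1\end{pmatrix}\begin{pmatrix}\lambda^{\varphi(g)}&0\\0&\lambda^{-\varphi(g)}\end{pmatrix}$$
exists if and only if $\Delta(\lambda^2)=0$. Let $r_n\colon \mathrm{SL}(2,\mathbb C)\to G$ be the irreducible representation on $\operatorname{Sym}^{n-1}\mathbb C^2$.

**Theorem** (Heusener–Medjerab [HM, Theorem 1.1]). *Let $\rho_\lambda^z$ be non-abelian. Suppose that $\lambda^2$ is a simple root of $\Delta$ and that $\Delta(\lambda^{2k})\ne0$ for $2\le k\le n-1$. Then $\rho=r_n\circ\rho_\lambda^z$ is a smooth point of $R$. It lies on a unique irreducible component, which has dimension $N$, and it is a limit of irreducible representations.*

### Previous work

The case $n=2$ is due to Heusener, Porti and Suárez Peiró [HPS], following work of Frohman and Klassen [FK] on $\mathrm{SU}(2)$. The proof for general $n$ in [HM] has three parts.

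1. A cohomological smoothness criterion is proved using twisted Poincaré–Lefschetz duality, Richardson's theorem on commuting varieties, an infinite sequence of obstruction classes, and Artin approximation.
2. The cohomology is computed using the Clebsch–Gordan formula, long exact sequences, and the known computation for $n=2$.
3. Irreducible deformations are obtained from the theorem for $n=2$, the classification of algebraic subgroups of $\mathrm{SL}(2,\mathbb C)$, and a result of Nagasato on metabelian representations.

Kozai [Ko] adapted these techniques to fibered 3-manifolds. The most recent treatment I know is by Ben Abdelghani and Heusener [BH, §3], who handle more general triangular representations and knots in homology spheres. They obtain smoothness from the criterion of [HM] through further cohomological calculations, and irreducibility from Burnside's theorem.

### What is new

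The contribution of this note is a proof of the full theorem that uses none of the tools in 1–3. It needs only the braid presentation of $\Gamma$, textbook properties of $\Delta$, linear algebra, and the implicit function theorem. The main new point is Lemma 2: at $\rho$, the braid action has $N$ explicit, independent conserved quantities. This replaces the whole deformation theory. The tangent space then needs only an upper bound (Lemma 4), and equality in that bound produces the irreducible deformations.

Several ideas are borrowed. Representations as fixed points of a product-preserving braid action are the setting of Lin [Li] and Heusener–Kroll [HK] for $\mathrm{SU}(2)$. Using first integrals to discard fixed point equations goes back to Poincaré's work on periodic orbits. The resulting dimension count is of the type due to Thurston [CS, Proposition 3.2.1] and Falbel–Guilloux [FG]. The description of tangent vectors as cocycles is Weil's [We], and filtering the Lie algebra by triangular submodules is standard in this subject; compare [HPS].

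## 2. Preliminaries

### Two classical facts

**The braid presentation** (Alexander, Artin; see [Bi, Chapters 1–2]). Writing $K$ as a closed braid gives a presentation
$$\Gamma=\langle x_1,\dots,x_m\mid \beta(x_l)=x_l,\ 1\le l\le m\rangle,\qquad \varphi(x_l)=1. \tag{1}$$
Here $\beta$ is an automorphism of the free group on $x_1,\dots,x_m$. It fixes the product $x_1\cdots x_m$ and sends each $x_l$ to a conjugate of $x_{\pi(l)}$, for some permutation $\pi$. We write $\mu=x_1$.

**The Alexander matrix** (see [CF, Chapters VII–IX]). Since $\beta$ fixes the product, the first relation in (1) follows from the others. Take the Fox derivatives of the other relators with respect to $x_2,\dots,x_m$, and send every generator to $t$. This gives a square matrix $A(t)$ over $\mathbb Z[t^{\pm1}]$ with $\det A(t)=\Delta(t)$. Moreover $\Delta(1)=\pm1$, and $\Delta(t^{-1})=\Delta(t)$ up to a unit.

Let $a$ be a unit in a commutative ring $\Lambda$. By an *$a$-cocycle* we mean a map $f\colon\Gamma\to\Lambda$ such that
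$$f(gh)=f(g)+a^{\varphi(g)}f(h)\qquad\text{and}\qquad f(\mu)=0 .$$

**Lemma 1.** *Every $a$-cocycle $f$ satisfies $\Delta(a)f=0$. If $\Lambda=\mathbb C$ and $a$ is a simple root of $\Delta$, then the space of $a$-cocycles has dimension at most one.*

*Proof.* The map $f$ is determined linearly by the column $v=(f(x_2),\dots,f(x_m))^{\mathsf T}$. Applying $f$ to the relators gives $A(a)v=0$, by the definition of Fox derivatives. Multiplying by the adjugate matrix gives $\Delta(a)v=0$. If $\Lambda=\mathbb C$ and $\dim\ker A(a)\ge2$, then $\operatorname{adj}A(a)=0$, so $\Delta'(a)=\operatorname{tr}\big(\operatorname{adj}A(a)\cdot A'(a)\big)=0$. ∎

### The shape of $\rho$

Put $\alpha=\lambda^2$. The integers $\Delta(1)$ and $\Delta(-1)$ are odd, so $\alpha\ne\pm1$. Conjugating $\rho^z_\lambda$ by $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ adds $c(1-\alpha^{\varphi(g)})$ to $z(g)$. The theorem is invariant under conjugation, so we may assume $z(\mu)=0$. Since $\rho^z_\lambda$ is non-abelian, $z\not\equiv0$.

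Put $d_i=\lambda^{n+1-2i}$. In the monomial basis of $\operatorname{Sym}^{n-1}\mathbb C^2$, the matrix $\rho(g)$ is upper triangular, with
$$\rho_{ii}(g)=d_i^{\varphi(g)},\qquad \rho_{i,i+1}(g)=i\,z(g)\,d_{i+1}^{\varphi(g)} .$$
Besides triangularity, we shall use only the following three properties.

**(a)** $\rho(\mu)=\operatorname{diag}(d_1,\dots,d_n)$, and the $d_i$ are distinct.

**(b)** None of the functions $\rho_{i,i+1}$ vanishes identically on $\Gamma$.

**(c)** The ratio $d_i/d_j$ is a simple root of $\Delta$ if $|i-j|=1$, and is not a root if $|i-j|\ge2$.

Property (b) holds because $z\not\equiv0$. Property (c) follows from $d_i/d_j=\alpha^{j-i}$, the hypotheses, and the symmetry of $\Delta$. For (a), suppose that $\alpha^k=1$ with $1\le k\le n-1$. Then $k\ge3$, since $\alpha\ne\pm1$. So $\alpha^{k-1}=\alpha^{-1}$ is a root of $\Delta$ with $2\le k-1\le n-2$, contrary to the hypothesis.

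Note that **only scalar matrices commute with $\rho(\Gamma)$**. Indeed, a commuting matrix is diagonal by (a), and its consecutive diagonal entries are equal by (b).

## 3. Conserved quantities

Evaluating the words $\beta(x_1),\dots,\beta(x_m)$ defines a polynomial map $B\colon G^m\to G^m$. By (1), $R$ is the fixed point set of $B$. Define $Q\colon G^m\to G\times\mathbb C^{n-1}$ by
$$Q(X_1,\dots,X_m)=\Big(X_1\cdots X_m,\ \Big(\tfrac1k\sum_{l=1}^m\operatorname{tr}(X_l^k)\Big)_{1\le k\le n-1}\Big).$$
The map $B$ preserves the product of the $X_l$ and permutes their conjugacy classes, so
$$Q\circ B=Q .$$
The target of $Q$ has dimension $(n^2-1)+(n-1)=N$.

**Lemma 2.** *$Q$ is a submersion at $\rho$.*

*Proof.* Put $X_l=\rho(x_l)$, $P_l=X_1\cdots X_{l-1}$ and $Y_l=P_lX_lP_l^{-1}$. By induction on $l$, the matrices $Y_1,\dots,Y_l$ generate the same group as $X_1,\dots,X_l$. Hence $Y_1,\dots,Y_m$ generate $\rho(\Gamma)$.

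Write a tangent vector to $G^m$ as $\dot X_l=P_l^{-1}U_lP_lX_l$, with $U_l\in\mathfrak{sl}_n$ arbitrary. Its image under $dQ$ is
$$\Big(\Big(\sum_l U_l\Big)X_1\cdots X_m,\ \Big(\sum_l\operatorname{tr}(U_lY_l^k)\Big)_{1\le k\le n-1}\Big).$$
A linear form that vanishes on the image of $dQ$ therefore amounts to a matrix $Z\in\mathfrak{sl}_n$ and a polynomial $p(t)=c_1t+\dots+c_{n-1}t^{n-1}$ such that
$$\sum_l\operatorname{tr}\big(U_l\,(Z+p(Y_l))\big)=0\qquad\text{for all }U_1,\dots,U_m\in\mathfrak{sl}_n .$$
This says that each $Z+p(Y_l)$ is scalar. Then $Z$ commutes with every $Y_l$, so it is scalar. Being traceless, it is $0$.

It follows that $p(Y_1)=p(\rho(\mu))$ is scalar, so $p$ takes the same value at the $n$ distinct points $d_i$. Since $\deg p<n$ and $p(0)=0$, we get $p=0$. The linear form is therefore zero. ∎

Let $T=\ker(dB_\rho-\mathrm{id})$ be the solution space of the linearized fixed point equations.

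**Corollary 3.** *We have $\dim T\ge N$. If equality holds, then near $\rho$ the set $R$ is a complex submanifold of $G^m$, with tangent space $T$ at $\rho$.*

*Proof.* By Lemma 2 there are holomorphic coordinates $(q,y)$ on $G^m$ near $\rho$ in which $q\in\mathbb C^N$ is the map $Q$, read in a chart. Since $B(\rho)=\rho$ and $Q\circ B=Q$, near $\rho$ we can write
$$B(q,y)=\big(q,\ y+E(q,y)\big),$$
where $E$ has $\dim G^m-N$ components. Locally $R=E^{-1}(0)$, and $T=\ker dE_\rho$. Hence $\dim T\ge N$. If equality holds, then $dE_\rho$ is onto and the implicit function theorem applies. ∎

## 4. The linearized equations

Let $\mathbb C[\varepsilon]$ be the ring of dual numbers, with $\varepsilon^2=0$. A tangent vector to $G^m$ at $\rho$ is an $m$-tuple in $\mathrm{SL}(n,\mathbb C[\varepsilon])$ that reduces to $\rho$ modulo $\varepsilon$. It lies in $T$ exactly when it satisfies the relations (1), that is, when it defines a homomorphism
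$$\tilde\rho(g)=(I+\varepsilon u(g))\,\rho(g).$$
Thus $T$ is the space of maps $u\colon\Gamma\to\mathfrak{sl}_n$ satisfying
$$u(gh)=u(g)+\rho(g)\,u(h)\,\rho(g)^{-1}. \tag{2}$$

Let $W=\{u\in T: u(\mu)\text{ is diagonal}\}$. This subspace of $T$ is cut out by $n^2-n$ linear equations. We filter it one diagonal at a time, setting
$$W_k=\{u\in W:\ u_{ij}\equiv0\text{ whenever }j-i<k\},$$
so that $W=W_{1-n}\supseteq\dots\supseteq W_n=0$.

**Lemma 4.** *We have $W_k=W_{k+1}$ for $k\ne\pm1$, and $\dim W_k/W_{k+1}\le n-1$ for $k=\pm1$.*

*Proof.* **Case $k\neq0$.** Let $u\in W_k$ and $j-i=k$. The matrix $\rho(g)$ is upper triangular, and $u(h)$ vanishes below its $k$-th diagonal. So the $(i,j)$ entry of (2) reads
$$u_{ij}(gh)=u_{ij}(g)+(d_i/d_j)^{\varphi(g)}\,u_{ij}(h).$$
Also $u_{ij}(\mu)=0$, because $i\ne j$. Hence $u\mapsto(u_{ij})_{j-i=k}$ induces an injection
$$W_k/W_{k+1}\hookrightarrow\bigoplus_{j-i=k}\{(d_i/d_j)\text{-cocycles}\}. \tag{3}$$
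Now apply (c) and Lemma 1. For $|k|\ge2$ every summand is zero. For $k=\pm1$ there are $n-1$ summands, each of dimension at most one.

**Case $k=0$.** Let $u\in W_0$. Then $\tilde\rho$ is upper triangular, so its diagonal entries are homomorphisms to an abelian group and factor through $\varphi$:
$$\tilde\rho_{ii}(g)=(1+\varepsilon u_{ii}(g))\,d_i^{\varphi(g)}=\delta_i^{\varphi(g)},\qquad\text{where }\delta_i=(1+\varepsilon u_{ii}(\mu))\,d_i. \tag{4}$$
Fix $i<n$ and put $f=\tilde\rho_{i,i+1}/\tilde\rho_{i+1,i+1}$. We have $f(\mu)=0$ and
$$\tilde\rho_{i,i+1}(gh)=\tilde\rho_{i,i+1}(g)\,\tilde\rho_{i+1,i+1}(h)+\tilde\rho_{ii}(g)\,\tilde\rho_{i,i+1}(h).$$
Dividing by $\tilde\rho_{i+1,i+1}(gh)$ shows that $f$ is a $(\delta_i/\delta_{i+1})$-cocycle with values in $\mathbb C[\varepsilon]$. By (b), some value of $f$ is a unit. Lemma 1 therefore gives
$$0=\Delta\Big(\frac{\delta_i}{\delta_{i+1}}\Big)=\varepsilon\,\frac{d_i}{d_{i+1}}\,\Delta'\Big(\frac{d_i}{d_{i+1}}\Big)\,\big(u_{ii}(\mu)-u_{i+1,i+1}(\mu)\big).$$
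The root $d_i/d_{i+1}$ is simple, so $u_{ii}(\mu)=u_{i+1,i+1}(\mu)$. This holds for every $i<n$, and $u(\mu)$ is traceless, so all $u_{ii}(\mu)$ vanish. By (4), $u_{ii}\equiv0$ for all $i$. Thus $u\in W_1$. ∎

## 5. Proof of the theorem

**Smoothness and dimension.** Corollary 3 and Lemma 4 give
$$N\ \le\ \dim T\ \le\ (n^2-n)+\dim W\ \le\ (n^2-n)+2(n-1)\ =\ N. \tag{5}$$
So equality holds throughout. By Corollary 3, $R$ is a complex manifold of dimension $N$ near $\rho$. Its Zariski tangent space at $\rho$ is contained in $T$, which also has dimension $N$. Hence $\rho$ is a smooth point of the algebraic set $R$. In particular it lies on a unique irreducible component, and that component has dimension $N$.

**Irreducible deformations.** We draw two more consequences from equality in (5).

First, $W$ has codimension exactly $n^2-n$ in $T$. The function $\sigma\mapsto\sigma(\mu)_{ij}$ on $R$ has differential $u\mapsto u_{ij}(\mu)\,d_j$ at $\rho$, so these differentials are independent for $i\ne j$. Therefore
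$$S=\{\sigma\in R:\ \sigma(\mu)\text{ is diagonal}\}$$
is a manifold near $\rho$, with tangent space $W=W_{-1}$.

Second, $\dim W_{-1}/W_0=n-1$. So for $k=-1$ the injection (3) is an isomorphism onto a sum of $n-1$ lines. Hence there are $u\in W_{-1}$ and $g_1,\dots,g_{n-1}\in\Gamma$ with $u_{i+1,i}(g_i)\ne0$ for every $i$.

Choose a holomorphic curve $\sigma_s$ in $S$ with $\sigma_0=\rho$ and tangent vector $u$. Then $\sigma_s(g)=(I+s\,u(g))\rho(g)+O(s^2)$ for each $g\in\Gamma$. Since $u\in W_{-1}$ and $\rho$ is upper triangular,
$$\sigma_s(g_i)_{i+1,i}=s\,u_{i+1,i}(g_i)\,d_i^{\varphi(g_i)}+O(s^2).$$
Together with (a), (b) and continuity, this shows that for all small $s\ne0$:

- the matrix $\sigma_s(\mu)$ is diagonal with distinct entries;
- for each $i<n$, neither the $(i+1,i)$ entry nor the $(i,i+1)$ entry of $\sigma_s$ vanishes identically on $\Gamma$.

By the first property, a $\sigma_s(\Gamma)$-invariant subspace of $\mathbb C^n$ is spanned by some of the standard basis vectors $e_i$. By the second, it contains $e_i$ if and only if it contains $e_{i+1}$. It is therefore $0$ or $\mathbb C^n$. So $\sigma_s$ is irreducible for all small $s\neq0$, and $\sigma_s\to\rho$ as $s\to0$. ∎

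**Remark.** The argument applies unchanged to every upper triangular representation $\Gamma\to G$ satisfying (a)–(c), whether or not it factors through $r_n$. In particular, the ratios $d_i/d_{i+1}$ may be different simple roots of $\Delta$, as in [BH]. The braid presentation uses that $K$ lies in $S^3$, which is the setting of the theorem. We do not treat the other homology spheres considered in [BH].
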